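\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Non-superreflexivity of Garling spaces: a short proof]{A short proof of the non-superreflexivity of Garling sequence spaces and an application to their local structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, Dilworth and Kutzarova proved that no Garling sequence space $g(\ww,p)$ is superreflexive, by finding in it an almost isometric and almost contractively complemented lattice copy of $(\oplus_{n=1}^\infty \ell_\infty^n)_p$. We give a short, self-contained proof of the full result, consisting of one recursive choice of intervals and two direct estimates. The argument also shows that any two Garling sequence spaces with the same exponent are finitely representable in each other.
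\end{abstract}

\maketitle

\section{Introduction and background}

\noindent Let $\WW$ be the set of non-increasing sequences $\ww=(w_j)_{j=1}^\infty$ of positive numbers such that $w_1=1$ and $\ww\in c_0\setminus\ell_1$, and let $\OO$ be the set of strictly increasing maps of $\NN$ into itself. For $\ww\in\WW$ and $1\le p<\infty$, the scalar sequences $f=(f(j))_{j=1}^\infty$ for which
\[
\Vert f\Vert_{g(\ww,p)}=\sup_{\phi\in\OO}\Bigg(\sum_{j=1}^\infty |f(\phi(j))|^p\, w_j\Bigg)^{1/p}
\]
is finite form the \textit{Garling sequence space} $g(\ww,p)$.

The first space of this kind is due to Garling \cite{Garling}, and the general family was introduced by Albiac, Ansorena and Wallis \cite{AAW1}. We recall two facts for orientation. Neither is needed for the main proof.

\begin{theorem}[see \cite{AAW1,AALW}]\label{Known}
For all $\ww\in\WW$ and $1\le p<\infty$:
\begin{itemize}
\item[(a)] The unit vectors are a basis of $g(\ww,p)$. This basis is subsymmetric but not symmetric.
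\item[(b)] The space $g(\ww,p)$ is reflexive exactly when $p>1$.
\end{itemize}
\end{theorem}

Taking the supremum over permutations of $\NN$ instead of increasing maps gives the Lorentz sequence space $d(\ww,p)$. By a theorem of Altshuler \cite{Altshuler}, the superreflexive Lorentz sequence spaces are those with $p>1$ and $\ww$ \textit{regular}, which means that $\sup_m (mw_m)^{-1}\sum_{j=1}^m w_j<\infty$. Regularity was shown in \cite{AAW2} to be necessary for the superreflexivity of $g(\ww,p)$ as well. Albiac, Ansorena, Dilworth and Kutzarova then proved that it is never sufficient.

\begin{theorem}[{\cite[Theorem 1.2]{AADK}}]\label{NoSR}
If $1\le p<\infty$ and $\ww\in\WW$, then $g(\ww,p)$ fails to be superreflexive.
\end{theorem}

They deduce this from a stronger result on complemented sublattices, which is Theorem~\ref{Complemented} below. Their proof starts with an extension lemma: by an extremal choice of its length, a constant block can be placed in front of a given vector while keeping the norm under control. An induction then yields one copy of $\ell_\infty^n$. A second recursion, based on the asymptotics of shifted sums of the weight, puts these copies together, and the final estimates use an upper $\ell_p$-estimate for block sequences taken from \cite{AAW1}.

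In Section~\ref{Main} we prove both theorems without these steps. We assign in advance to each constant block an interval of indices, its \textit{window}, outside of which the block can collect only a negligible amount of weight. Since the maps in $\OO$ preserve order, two blocks can both use their windows only if they lie in the same order as their windows do. Blocks placed in reverse order therefore span $\ell_\infty^n$, and blocks placed in direct order span $\ell_p$. The single inequality \eqref{Upper} gives the upper estimate for all arrangements at once.

The use of constant blocks of decreasing lengths to produce $\ell_\infty^n$ comes from \cite{AADK}. So does the use of weighted averages and H\"older's inequality to obtain the projection, which appears earlier in \cite[Section 3]{AAW1}. The windows are chosen by a gliding hump argument of the kind familiar from Lorentz spaces \cite{ACL}. Reversal of order is also the mechanism behind the non-symmetry result of \cite{AALW}. The effect of position on subsymmetric norms is studied further in \cite{AADK2}, which includes Garling spaces over $\mathbb{Q}$. Our contribution is the argument with windows, together with its application in Section~\ref{Local}, where we show that the local structure of $g(\ww,p)$ does not depend on $\ww$.

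For unexplained terminology we refer to \cite{AK}. Scalars may be real or complex. We write $\Vert\cdot\Vert_g$ for the norm of $g(\ww,p)$ and $(\ee_j)_{j=1}^\infty$ for the unit vectors. For $A,B\subseteq\NN$, we denote by $\chi_A$ the indicator function of $A$, we put $w(A)=\sum_{j\in A}w_j$, and we write $A<B$ if $i<j$ for all $i\in A$ and $j\in B$. An \textit{interval} is a finite nonempty set of consecutive natural numbers. A sublattice is \textit{$C$-lattice complemented} if it is the range of a positive projection of norm at most $C$.

\section{Complemented sublattices of Garling sequence spaces}\label{Main}

\noindent The goal of this section is the following theorem. It shows that the non-reflexive space $c_0$ is finitely representable in $g(\ww,p)$, and so it implies Theorem~\ref{NoSR}.

\begin{theorem}[{\cite[Theorem 2.1]{AADK}}]\label{Complemented}
Let $1\le p<\infty$, $\ww\in\WW$ and $\varepsilon>0$. Then $(\oplus_{n=1}^\infty \ell_\infty^n)_p$ is $(1+\varepsilon)$-lattice isomorphic to a $(1+\varepsilon)$-lattice complemented sublattice of $g(\ww,p)$.
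\end{theorem}

We first choose the windows $I_r$. The $r$th block will have length $|K_r|$.

\begin{lemma}\label{Windows}
Let $\ww\in\WW$ and $\varepsilon>0$. There are intervals $I_1<I_2<\cdots$ and intervals $K_r\subseteq I_r$ such that, for every $r\in\NN$ and every $A\subseteq\NN$ with $|A|\le |K_r|$,
\begin{equation}\label{WindowEstimate}
w(A\cap I_r)\le w(K_r)\quad\text{and}\quad w(A\setminus I_r)\le 2^{-r}\varepsilon\, w(K_r).
\end{equation}
\end{lemma}

\begin{proof}
Put $n_0=0$ and suppose that $n_{r-1}$ has been chosen. As $\ww\notin\ell_1$, there is $k_r\in\NN$ such that $K_r=\{n_{r-1}+1,\dots,n_{r-1}+k_r\}$ satisfies $n_{r-1}<2^{-r}\varepsilon\, w(K_r)$. As $\ww\in c_0$, there is then $n_r\ge n_{r-1}+k_r$ with
\[
n_{r-1}+k_r w_{n_r}\le 2^{-r}\varepsilon\, w(K_r).
\]
Set $I_r=\{n_{r-1}+1,\dots,n_r\}$. The first inequality in \eqref{WindowEstimate} holds because $K_r$ carries the $k_r$ largest weights in $I_r$. The second holds because the part of $A$ to the left of $I_r$ has weight at most $n_{r-1}$, and the part to the right has weight at most $k_rw_{n_r}$.
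\end{proof}

The order in which the blocks are placed is described by a permutation $\pi$ of $\NN$. Call $C\subseteq\NN$ a \textit{$\pi$-chain} if $\pi$ is increasing on $C$, and let $X(\pi,p)$ be the lattice of scalar sequences $a=(a_r)_{r=1}^\infty$ with
\[
\Vert a\Vert_\pi=\sup\Bigg\{\Big(\sum_{r\in C}|a_r|^p\Big)^{1/p}\colon C\text{ is a $\pi$-chain}\Bigg\}<\infty.
\]
Subsets of chains are chains, so finite chains give the same supremum. Singletons are chains, so $|a_r|\le\Vert a\Vert_\pi$ for all $r$.

\begin{proposition}\label{Factor}
Let $1\le p<\infty$, $\ww\in\WW$, $\varepsilon>0$, and let $\pi$ be a permutation of $\NN$. There are a lattice homomorphism $S\colon X(\pi,p)\to g(\ww,p)$ and a positive operator $P\colon g(\ww,p)\to X(\pi,p)$ such that
\[
PS=\Id,\qquad \Vert P\Vert\le 1,\qquad \Vert S\Vert\le 1+\varepsilon.
\]
In particular, $\Vert a\Vert_\pi\le\Vert Sa\Vert_g\le(1+\varepsilon)\Vert a\Vert_\pi$ for all $a\in X(\pi,p)$.
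\end{proposition}

\begin{proof}
Take $I_r$ and $K_r$ from Lemma~\ref{Windows} and put $s_r=w(K_r)$. Lay translates $J_r$ of the intervals $K_r$ end to end, in the order $r=\pi^{-1}(1),\pi^{-1}(2),\dots$. This gives a partition $(J_r)_{r=1}^\infty$ of $\NN$ in which $J_r<J_t$ if and only if $\pi(r)<\pi(t)$. Let $\tau\colon\bigcup_r K_r\to\NN$ be the map that translates each $K_r$ onto $J_r$. Define, coordinatewise,
\[
Sa=\sum_{r=1}^\infty a_r\, s_r^{-1/p}\chi_{J_r},\qquad
(Pf)_r=s_r^{-1+1/p}\sum_{j\in K_r}f(\tau(j))\,w_j.
\]
Both maps are linear and positive, $|Sa|=S|a|$, and $PSa=a$.

\smallskip\noindent\textit{The norm of $P$.}
Let $C$ be a finite $\pi$-chain and list $\bigcup_{r\in C}K_r$ as $j_1<\dots<j_m$. For $r<t$ in $C$ we have both $K_r<K_t$ and $J_r<J_t$, so $\tau(j_1)<\dots<\tau(j_m)$. By H\"older's inequality, and since $w_{j_i}\le w_i$,
\[
\sum_{r\in C}|(Pf)_r|^p\le\sum_{r\in C}\sum_{j\in K_r}|f(\tau(j))|^p\,w_j
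\le\sum_{i=1}^m|f(\tau(j_i))|^p\,w_i\le\Vert f\Vert_g^p.
\]
Hence $\Vert P\Vert\le 1$.

\smallskip\noindent\textit{The norm of $S$.}
Let $\Vert a\Vert_\pi\le 1$ and $\phi\in\OO$. The sets $A_r=\phi^{-1}(J_r)$ are disjoint, cover $\NN$, and satisfy $|A_r|\le|K_r|$. We claim that
\[
C=\{r\in\NN\colon A_r\cap I_r\ne\emptyset\}
\]
is a $\pi$-chain. Given $r<t$ in $C$, pick $i\in A_r\cap I_r$ and $j\in A_t\cap I_t$. Then $i<j$, so $\phi(i)<\phi(j)$. As $\phi(i)\in J_r$ and $\phi(j)\in J_t$, this forces $J_r<J_t$, that is, $\pi(r)<\pi(t)$. The claim and \eqref{WindowEstimate} now give
\begin{equation}\label{Upper}
\begin{aligned}
\sum_{j=1}^\infty|(Sa)(\phi(j))|^p\,w_j
&=\sum_{r=1}^\infty|a_r|^p\,\frac{w(A_r\cap I_r)+w(A_r\setminus I_r)}{s_r}\\
&\le\sum_{r\in C}|a_r|^p+\sum_{r=1}^\infty 2^{-r}\varepsilon\le 1+\varepsilon.
\end{aligned}
\end{equation}
Hence $\Vert S\Vert\le(1+\varepsilon)^{1/p}\le 1+\varepsilon$.
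\end{proof}

\begin{proof}[Proof of Theorem~\ref{Complemented}]
Partition $\NN$ into intervals $B_1<B_2<\cdots$ with $|B_n|=n$, and let $\pi$ reverse each of them:
\[
(\pi(r))_{r=1}^\infty=(1,\ \ 3,2,\ \ 6,5,4,\ \ 10,9,8,7,\ \ \dots).
\]
The $\pi$-chains are the sets that meet each $B_n$ in at most one point. Thus $\Vert a\Vert_\pi^p=\sum_{n=1}^\infty\max_{r\in B_n}|a_r|^p$, which says that $X(\pi,p)=(\oplus_{n=1}^\infty\ell_\infty^n)_p$. With $S$ and $P$ as in Proposition~\ref{Factor}, the map $S$ is a $(1+\varepsilon)$-lattice isomorphism of this space onto a sublattice $Z$ of $g(\ww,p)$, and $SP$ is a positive projection onto $Z$ of norm at most $1+\varepsilon$.
\end{proof}

\section{Finite representability in Garling sequence spaces}\label{Local}

\noindent Altshuler's theorem shows that the local structure of a Lorentz sequence space depends on its weight. For instance, if $p>1$, then $d((1/j)_{j=1}^\infty,p)$ is not superreflexive, so it is not finitely representable in the superreflexive space $d((j^{-1/2})_{j=1}^\infty,p)$. Another choice of $\pi$ in Proposition~\ref{Factor} shows that Garling sequence spaces cannot be told apart in this way.

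We use the classical device of writing a partial order as the intersection of two linear orders (see \cite{DM}). For $p=1$, norms given by a supremum over chains belong to the theory of combinatorial Banach spaces; see \cite{BFP} for related embedding results in that setting.

\begin{theorem}\label{FiniteRep}
Let $1\le p<\infty$ and $\vv,\ww\in\WW$. For all $m\in\NN$ and $\varepsilon>0$, the span $E_m$ of $\ee_1,\dots,\ee_m$ in $g(\vv,p)$ is $(1+\varepsilon)$-lattice isomorphic to a sublattice of $g(\ww,p)$. Consequently, $g(\vv,p)$ is finitely representable in $g(\ww,p)$.
\end{theorem}

\begin{proof}
The map $\rho(i,j)=im-j+1$ is a bijection from $\{1,\dots,m\}^2$ onto $\{1,\dots,m^2\}$. Define a permutation $\pi$ of $\NN$ by $\pi(\rho(i,j))=\rho(j,i)$, and $\pi(r)=r$ for $r>m^2$. We have $\rho(i,j)<\rho(i',j')$ if and only if either $i<i'$, or $i=i'$ and $j>j'$. Therefore the inequalities
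\[
\rho(i,j)<\rho(i',j')\quad\text{and}\quad \rho(j,i)<\rho(j',i')
\]
hold together exactly when $i<i'$ and $j<j'$. So the $\pi$-chains in $\{1,\dots,m^2\}$ are the sets $\{\rho(i_l,j_l)\colon 1\le l\le k\}$ with $i_1<\dots<i_k\le m$ and $j_1<\dots<j_k\le m$.

Write $\vv=(v_j)_{j=1}^\infty$ and consider the lattice homomorphism
\[
T\colon E_m\to X(\pi,p),\qquad Tf=\sum_{i,j=1}^m f(i)\,v_j^{1/p}\,\ee_{\rho(i,j)}.
\]
Then $\Vert Tf\Vert_\pi^p$ is the maximum of $\sum_{l=1}^k|f(i_l)|^p\,v_{j_l}$ over all such chains. Since $\vv$ is non-increasing, the choice $j_l=l$ is optimal, and so $\Vert Tf\Vert_\pi=\Vert f\Vert_{g(\vv,p)}$. If $S$ is given by Proposition~\ref{Factor}, then $ST$ is the required embedding.

Finally, $\bigcup_m E_m$ is dense in $g(\vv,p)$ by Theorem~\ref{Known}(a). Hence every finite-dimensional subspace of $g(\vv,p)$ is $(1+\varepsilon)$-isomorphic to a subspace of some $E_m$, which gives the last assertion.
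\end{proof}

\end{document}
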